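\documentclass[12pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\DeclareMathOperator{\spn}{sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{againA}{Theorem \ref{thm:main}}
\newtheorem*{againB}{Theorem \ref{thm:spanned}}
\newtheorem*{againC}{Theorem \ref{thm:upper}}

\begin{document}
\title{Improved bounds for distinct distances\\ between points and lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $m$ points and $n$ lines in $\R^2$, with $m^{1/2}\le n\le m^{14/5}$, determine $\Omega(m^{9/46}n^{14/23}/\log n)$ distinct point-line distances.
This improves the bound $\Omega(m^{1/5}n^{3/5})$ of Sharir, Smorodinsky, Valculescu, and de Zeeuw; for $m=n$ the exponent rises from $4/5$ to $37/46$.
For $n\ge m^{14/5}$ we determine the minimum number of distances up to a logarithmic factor.
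We deduce that $m$ non-collinear points have $\Omega(m^{65/46}/\log m)$ distinct distances to the lines that they span.
In the other direction, we construct arbitrarily large sets of $n$ points and $n$ lines with $O(n^{1-\delta})$ distances, for a fixed $\delta>0$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Erd\H{o}s \cite{Er46} asked in 1946 how few distinct distances, and how many unit distances, $n$ points in the plane can determine.
Guth and Katz \cite{GK} nearly settled the first question with the lower bound $\Omega(n/\log n)$, and a recent preprint of OpenAI \cite{OAIpin} shows that almost every point has $n^{1-o(1)}$ distances to the others.
For the second question, number fields of large degree give sets with $n^{1+c}$ unit distances \cite{OAIunit,Alon,Sawin}, and a power saving in the upper bound $O(n^{4/3})$ is obtained in \cite{OAIsave}.

This paper concerns distances \emph{between points and lines}, a variant introduced by Sharir, Smorodinsky, Valculescu, and de Zeeuw \cite{SSVZ}.
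Let $D(m,n)$ be the smallest number of values that the Euclidean distance from $p$ to $\ell$ can take, when $p$ ranges over a set of $m$ points and $\ell$ over a set of $n$ lines in $\R^2$.
Building on the crossing number method of Sz\'ekely \cite{Sz}, they proved that
\begin{equation}\label{eq:old}
D(m,n)=\Omega\left(m^{1/5}n^{3/5}\right)\qquad\text{for } m^{1/2}\le n\le m^2,
\end{equation}
and they observed that $D(m,n)\le\lceil n/2\rceil$.
To our knowledge, neither bound has been improved since; see also the survey \cite{Sheffer}. We improve both.

\paragraph{Distinct point-line distances.}
Our main result is the following.

\begin{theorem}\label{thm:main}
For all $m\ge2$ and $n\ge m^{1/2}$,
\[D(m,n)=\Omega\left(\frac{\min\left\{m^{9/46}n^{14/23},\ m^{1/2}n^{1/2}\right\}}{\log(2n^2/m)}\right).\]
\end{theorem}

The first term is the smaller one when $n\le m^{14/5}$.
Thus, throughout the range of \eqref{eq:old}, we gain a factor $(n^2/m)^{1/230}/\log(2n^2/m)$.
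This factor is bounded only when $n=O(m^{1/2})$, where \eqref{eq:old} is already tight.
In particular,
\[D(n,n)=\Omega\left(n^{37/46}/\log n\right).\]

The gain is small, but it passes a natural barrier.
The signed distance from a point $x$ to a line has the form $\langle u,x\rangle+c$, with $u$ on the unit circle.
If $u$ lies on a parabola instead, then \eqref{eq:old} is attained.
Indeed, let $r^2$ divide $t$, and take the $n=rt$ functions $jx_1+j^2x_2+c$ with integers $1\le j\le r$ and $1\le c\le t$.
On the $m=t^2/r^3$ integer points of $[1,t/r]\times[1,t/r^2]$ they take at most $3t=3m^{1/5}n^{3/5}$ values.
(This parallels Valtr's example \cite{Valtr} for unit distances.)
So an improvement of \eqref{eq:old} has to tell the circle from the parabola.

The property that we use is that five points of an ellipse determine its center and its extent.
Take five lines at the same signed distance from a point $p$.
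Their signed distances from two more points $p',p''$ form five points of an ellipse, from which the length $|p-p''|$ can be read off.
When there are few distances, we find many triangles $pp'p''$ for which the five distances from $p'$ are nearly consecutive in the list of all distances, and likewise for $p''$.
There are few such sequences, so these triangles have few side lengths.
This contradicts the theorem of Guth and Katz, applied to a small cluster of the points.

Several ingredients come from earlier work.
Bisectors that contain many points are used in \cite{Sz,SSVZ}, and the idea of recovering angles from the directions of bisectors is due to Solymosi and T\'oth \cite{SoT}.
Restricting a count to nearly consecutive elements is the proximity method of Solymosi and Zahl \cite{SZ}, and measuring closeness by the number of separating lines goes back to Chazelle and Welzl \cite{CW}.
The plan as a whole is modelled on Swinnerton-Dyer's improvement \cite{SD} of Jarn\'ik's bound \cite{Ja} for lattice points on a convex curve, which counts small configurations of neighboring points.
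For sumsets, Jarn\'ik's barrier has been passed by other means; see Kokkinos and Roche-Newton \cite{KR} and the references there.

The proof of \eqref{eq:old} also produces a single point with many distances.
Ours does not, because it compares the distances from different points.

\paragraph{Points and their spanned lines.}
Let $H(m)$ be the smallest number of distinct distances between $m$ points, not all collinear, and the lines through two or more of them.
The bound proved in \cite{SSVZ} is $H(m)=\Omega(m^{4/3})$.
Combining that proof with the method of \cite{SZ} would give the exponent $7/5$, and Theorem \ref{thm:main} takes us beyond this.

\begin{theorem}\label{thm:spanned}
We have $H(m)=\Omega\left(m^{65/46}/\log m\right)$.
\end{theorem}

\paragraph{Configurations with few distances.}
We complement Theorem \ref{thm:main} with two constructions.

\begin{theorem}\label{thm:upper}
$(a)$ For $n\ge m$ we have $D(m,n)\le4m^{1/2}n^{1/2}$.\\
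$(b)$ There is a constant $\delta>0$ such that $D(n,n)\le2n^{1-\delta}$ for infinitely many $n$.
\end{theorem}

By part $(a)$, Theorem \ref{thm:main} is tight up to the logarithm when $n\ge m^{14/5}$.
Part $(b)$ relies on the number fields of \cite{OAIunit,Alon}.
It shows that the point-line analogue of the Guth-Katz theorem is false.
A large gap remains between the exponents $37/46$ and $1-\delta$.

\paragraph{Outline.}
Section \ref{sec:prelims} collects the known bounds and the geometric facts that we need.
We prove Theorem \ref{thm:main} in Section \ref{sec:main} and Theorem \ref{thm:spanned} in Section \ref{sec:spanned}.
The constructions are in Section \ref{sec:upper}.

\section{Preliminaries}\label{sec:prelims}

Logarithms are to base $2$, and implied constants are absolute.

\subsection{Incidence bounds and partitions}

We use the theorem of Szemer\'edi and Trotter \cite{ST} together with a standard consequence of it.

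\begin{theorem}[Szemer\'edi-Trotter]\label{thm:ST}
There are $O(m^{2/3}n^{2/3}+m+n)$ incidences between $m$ points and $n$ lines in $\R^2$.
For $s\ge2$, there are $O(m^2/s^2+m)$ incidences between $m$ points and the lines that contain at least $s$ of them.
\end{theorem}

The next two statements are Proposition 2.2 and the planar case of Theorem 4.1 in \cite{GK}.
We write $Z(f)$ for the zero set of a polynomial $f$.

\begin{theorem}[Guth-Katz]\label{thm:GK}
Let $S$ be a set of $k\ge2$ points in $\R^2$.\\
$(a)$ There are $O(k^3\log k)$ quadruples $(p,q,p',q')\in S^4$ with $|p-q|=|p'-q'|\neq0$.\\
$(b)$ For every integer $r\ge1$ there is a nonzero polynomial $f$ of degree $O(r)$ such that each connected component of $\R^2\setminus Z(f)$ contains at most $k/r^2$ points of $S$.
\end{theorem}

If $f$ has degree $e\ge1$, then $\R^2\setminus Z(f)$ has $O(e^2)$ components \cite{Warren}.

A closed half-plane \emph{splits} a set if it contains some, but not all, of its points.
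We need the following consequence of Matou\v{s}ek's simplicial partition theorem \cite{Mat}.
(After a small outward shift, the boundary of a half-plane crosses the simplex of each part that the half-plane splits.)

\begin{theorem}[Matou\v{s}ek]\label{thm:Mat}
Let $S\subset\R^2$ be finite, and let $k$ be an integer with $2\le k\le|S|$.
Then $S$ can be partitioned into parts $Q$ with $k\le|Q|<2k$, such that every closed half-plane splits $O(\sqrt{|S|/k})$ parts.
\end{theorem}

Section \ref{sec:spanned} also uses a theorem of Beck \cite{Beck}.

\begin{theorem}[Beck]\label{thm:Beck}
A set of $m$ points in $\R^2$ spans $\Omega(m^2)$ lines or contains $\Omega(m)$ collinear points.
\end{theorem}

\subsection{Geometric facts}

Put $u(\theta)=(\cos\theta,\sin\theta)$.
We identify a line $\ell$ with the unique function
\[\ell(x)=\langle u(\theta_\ell),x\rangle+c_\ell,\qquad\theta_\ell\in[0,\pi),\]
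that vanishes on it.
Then $|\ell(p)|$ is the distance from $p$ to $\ell$.
We call $\theta_\ell$ the \emph{angle} of $\ell$.
The \emph{direction} of a line is the number $\varphi\in[0,\pi)$ for which the line is parallel to $u(\varphi)$.

\begin{lemma}\label{lem:lines}
$(a)$ For points $p\neq q$ and reals $d,d'$, at most two lines satisfy $\ell(p)=d$ and $\ell(q)=d'$.\\
$(b)$ If $\theta_\ell\neq\theta_{\ell'}$, then $\{x\mid\ell(x)=\ell'(x)\}$ is a line with direction $(\theta_\ell+\theta_{\ell'})/2$.
\end{lemma}
\begin{proof}
At most two unit vectors $u$ satisfy $\langle u,q-p\rangle=d'-d$, and $u$ and $d$ determine $\ell$. This gives $(a)$.
Part $(b)$ holds because $u(\theta)-u(\theta')$ is orthogonal to $u((\theta+\theta')/2)$.
\end{proof}

We call the line in part $(b)$ the \emph{bisector} of $\ell$ and $\ell'$.
The next lemma is the fact that fails for a parabola.

\begin{lemma}\label{lem:ellipse}
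Let $v,\tilde v\in\R^2$ be linearly independent, let $d,\tilde d\in\R$, and let $u_1,\dots,u_5$ be distinct unit vectors.
Then the five points $\big(d+\langle v,u_i\rangle,\ \tilde d+\langle\tilde v,u_i\rangle\big)$ alone determine $d$, $\tilde d$, $|v|$, and $|\tilde v|$.
\end{lemma}
\begin{proof}
The affine map $u\mapsto(d+\langle v,u\rangle,\tilde d+\langle\tilde v,u\rangle)$ is invertible.
So it takes the unit circle to an ellipse, and the five points are distinct points of that ellipse.
Two different ellipses share at most four points, so the five points determine the ellipse.
Its projections to the axes are $[d-|v|,d+|v|]$ and $[\tilde d-|\tilde v|,\tilde d+|\tilde v|]$.
\end{proof}

\section{Distinct distances between points and lines}\label{sec:main}

Subsection \ref{subsec:initial} sets up the argument, and recovers the exponents of \eqref{eq:old} on the way.
In Subsection \ref{subsec:metric} we define a notion of closeness for the points.
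Subsections \ref{subsec:few} and \ref{subsec:many} bound, from above and from below, the number of side lengths of triangles formed by close points.
We compare the two bounds in Subsection \ref{subsec:proof}.

\subsection{An initial bound}\label{subsec:initial}

Fix a set $P$ of $m\ge2$ points and a set $L$ of $n$ lines, and put
\[\Delta=\{\ell(p)\mid p\in P,\ \ell\in L\},\qquad t=|\Delta|.\]
There are at least $t/2$ distinct distances, so it suffices to bound $t$.
At most $t$ lines of $L$ have the same angle, and Lemma \ref{lem:lines}$(a)$ gives $n\le2t^2$.

Let $w\ge2$ be an integer constant, to be fixed after Lemma \ref{lem:cells}, and put $N=wt$ and $r=\lfloor n/N\rfloor$.
When $r\ge1$ we also put
\[\Lambda=\frac Nr,\qquad s=\frac m\Lambda,\qquad h=\frac{\Lambda^2}{mr}.\]
Then $r\le t$ and $\Lambda\ge1$, and once $w$ is fixed we have
\begin{equation}\label{eq:sizes}
r=\Theta\left(\frac nt\right),\qquad s=\Theta\left(\frac{mn}{t^2}\right),\qquad h=\Theta\left(\frac{t^5}{mn^3}\right).
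\end{equation}
Until Subsection \ref{subsec:proof}, we assume that $r$ exceeds a sufficiently large constant and that $s\ge2000$.
Our aim is to show that $h$ is at least about $r^{1/9}$.

Sort $L$ by angle, breaking ties arbitrarily.
Cut the first $rN$ lines into $r$ \emph{windows} of $N$ consecutive lines, and ignore the other lines.
For a window $W$, let $I_W\subset[0,\pi)$ be the smallest closed interval containing its angles.
Since $N>t$, no window consists of parallel lines. Hence every number lies in at most two of the intervals $I_W$.

For $p\in P$ and a nonempty set $C\subset L$, the \emph{span} $\spn_p(C)$ is the number of elements of $\Delta$ in the smallest interval containing $\{\ell(p)\mid\ell\in C\}$.
Choose a \emph{threshold} strictly inside each of the $t-1$ gaps of $\Delta$.
Then $\spn_p(C)-1$ is the number of thresholds that separate the values $\ell(p)$, $\ell\in C$.

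\begin{lemma}\label{lem:cells}
Each window can be partitioned into \emph{cells} of at most $\Lambda$ lines, so that $\sum_C\spn_p(C)\le c_0rt$ for every $p\in P$.
The sum is over the cells of all windows, and the constant $c_0\ge1$ does not depend on $w$.
\end{lemma}
\begin{proof}
Represent a line $\ell$ by the point $(\xi,c)=(\tan(\theta_\ell/2),c_\ell)$.
For $p=(p_1,p_2)\in P$ and a threshold $z$, let $\gamma_{p,z}$ be the curve
\[c=z-\frac{p_1(1-\xi^2)+2p_2\xi}{1+\xi^2}.\]
The point representing $\ell$ lies above $\gamma_{p,z}$ if $\ell(p)>z$, and below it otherwise.
Perturb the $rN$ points, without crossing any of these curves, so that $\xi$ increases strictly along the sorted order and all the coordinates are algebraically independent over $\mathbb Q$.
A nonzero polynomial of degree $e$ then vanishes at fewer than $\binom{e+2}2$ of the points.

Apply Theorem \ref{thm:GK}$(b)$ to these points with parameter $r$.
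Multiply the resulting polynomial by the equations of $r-1$ vertical lines that separate the windows, and call the product $f$.
Its degree is $O(r)$.
The points in a component of $\R^2\setminus Z(f)$, if there are any, form a cell, and each point of $Z(f)$ forms a cell by itself.
There are $O(r^2)$ cells. Each lies in one window and has at most $rN/r^2=\Lambda$ lines.

A curve $\gamma_{p,z}$ lies in $Z(f)$ or meets it in $O(r)$ points, so it meets $O(r)$ components.
It meets every component that has points on both of its sides.
Therefore $\sum_C\spn_p(C)=O(r^2+rt)=O(rt)$.
\end{proof}

We now fix $w=\lceil1000c_0\rceil$.
Call a pair $(p,W)$ of a point of $P$ and a window \emph{short} if
\[\sum_{C\subset W}\spn_p(C)\le N/100,\]
where the sum is over the cells of $W$.
By Lemma \ref{lem:cells}, at most $mr/10$ pairs are not short.

Each $p\in P$ defines an order $\prec_p$ on each cell: we order the lines by the value $\ell(p)$, and break ties by the sorted order of $L$.
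The lines of a cell with a given value form an interval of $\prec_p$.
If $(p,W)$ is short, then $W$ consists of at most $N/100$ such intervals.
Cut each of them into blocks of five consecutive lines, with at most four lines left over, and call these blocks the \emph{quintuples} of $(p,W)$.
They are disjoint, and there are at least $N/6$ of them.

The five lines of a quintuple have distinct angles, and their ten bisectors pass through $p$.
The \emph{type} of a quintuple is the increasing sequence of its angles.
A line is \emph{rich} if it contains at least $s/1000$ points of $P$, and a quintuple is \emph{rich} if its ten bisectors are.

\begin{lemma}\label{lem:good}
We have $h=\Omega(1)$.
Moreover, there are sets $P_W\subset P$, one for each window, with $\sum_W|P_W|\ge mr/2$, such that the following hold for every $p\in P_W$.\\
$(a)$ The pair $(p,W)$ is short.\\
$(b)$ At most $N/100$ quintuples of $(p,W)$ are not rich.\\
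$(c)$ The rich quintuples of $(p,W)$ have $O(h^5)$ distinct types.
\end{lemma}
\begin{proof}
At most $rN\Lambda/2$ pairs of lines share a cell.
Such a pair belongs to at most one quintuple for each point of $P$ on its bisector, and to no other quintuple.
So in total at most $(rN\Lambda/2)(s/1000)=mrN/2000$ quintuples are not rich, and $(b)$ fails for at most $mr/20$ short pairs.

Let $B(p,W)$ be the number of rich lines through $p$ with direction in $I_W$.
Each direction lies in at most two intervals $I_W$, so Theorem \ref{thm:ST} gives
\[\sum_{p,W}B(p,W)=O\left(m^2/s^2+m\right)=O\big(mr(h+1/r)\big).\]
Hence $B(p,W)=O(h+1/r)$ for all but at most $mr/10$ pairs.
Let $P_W$ consist of the points $p$ that satisfy this bound as well as $(a)$ and $(b)$.
Then $\sum_W|P_W|\ge mr/2$.

If $p\in P_W$, then $(p,W)$ has a rich quintuple.
By Lemma \ref{lem:lines}$(b)$ its bisectors have directions in $I_W$, so $B(p,W)\ge1$.
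As $r$ is large, this forces $h=\Omega(1)$, and hence $B(p,W)=O(h)$.
Finally, a type $(\theta_1,\dots,\theta_5)$ is determined by the five bisector directions $(\theta_i+\theta_{i+1})/2$, with indices modulo $5$.
So the rich quintuples have at most $B(p,W)^5$ types.
\end{proof}

By \eqref{eq:sizes}, the bound $h=\Omega(1)$ says that $t=\Omega(m^{1/5}n^{3/5})$, as in \eqref{eq:old}.

\subsection{Comparing the orders of two points}\label{subsec:metric}

Fix a window $W$.
Take two non-parallel lines $\ell,\ell'$ in one of its cells, with $\ell$ earlier in the sorted order of $L$.
Then $\ell\prec_p\ell'$ exactly when $p$ lies in the closed half-plane $\{x\mid\ell(x)\le\ell'(x)\}$.
We call these the \emph{half-planes of $W$}, and count them with multiplicity.
There are at most $N\Lambda$ of them, and their boundaries have directions in $I_W$.
For $S\subset P$, define
\[\rho_W(S)=\frac1N\cdot\#\{\text{half-planes of $W$ that split $S$}\},\]
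and write $\rho_W(p,q)=\rho_W(\{p,q\})$.

All points order parallel lines in the same way.
So $N\rho_W(p,q)$ is the number of \emph{inversions}, that is, of pairs of lines in a common cell of $W$ on which $\prec_p$ and $\prec_q$ disagree.
The function $\rho_W$ is monotone under inclusion.
It is also additive along lines: if $q$ lies on the segment $pq'$, then $\rho_W(p,q')=\rho_W(p,q)+\rho_W(q,q')$.
If Theorem \ref{thm:Mat} is applied with parameter $k$ to a subset of $P$, then the parts satisfy
\begin{equation}\label{eq:parts}
\sum_Q\rho_W(Q)=O\left(\Lambda\sqrt{m/k}\right)=O\left(m\sqrt{hr/k}\right).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $p,q\in P_W$ be distinct, and put $\rho=\rho_W(p,q)$.
Then $\rho\ge1/16$, and all but at most $N/50$ quintuples $T$ of $(p,W)$ satisfy $\spn_q(T)\le128\rho$.
\end{lemma}
\begin{proof}
If a line takes part in $i$ inversions, then its positions in its cell under $\prec_p$ and $\prec_q$ differ by at most $i$.

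Consider a quintuple of $(p,W)$ none of whose lines takes part in an inversion.
Its lines are also consecutive under $\prec_q$, and by Lemma \ref{lem:lines}$(a)$ they do not all have the same value at $q$.
So it contains two lines that are adjacent under $\prec_q$ and have different values at $q$.
Since $(q,W)$ is short, there are at most $N/100$ such adjacent pairs.
At most $2\rho N$ lines take part in an inversion.
Hence $N/6\le N/100+2\rho N$, which gives $\rho\ge1/16$.

Now discard the quintuples that contain a line with more than $200\rho$ inversions.
There are at most $N/100$ of them.
Suppose that a threshold $z$ separates the values at $q$ of the lines in a cell $C$, and that $j$ lines of $C$ have value below $z$.
If $z$ also separates the values at $q$ of a remaining quintuple in $C$, and this quintuple has positions $i,\dots,i+4$ under $\prec_p$, then
\[j-3-200\rho\le i\le j+200\rho.\]
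This holds for at most $80\rho+2\le112\rho$ quintuples.
There are at most $N/100$ such pairs $(C,z)$, again because $(q,W)$ is short.
So the remaining quintuples satisfy
\[\sum_T\big(\spn_q(T)-1\big)\le112\rho\cdot N/100.\]
Thus all but at most $N/100$ of them have $\spn_q(T)\le112\rho+1\le128\rho$.
\end{proof}

\subsection{An upper bound on the number of side lengths}\label{subsec:few}

An \emph{$(\alpha,\beta)$-triangle} is a non-collinear triple $(p,p',p'')$ such that, for some window $W$,
\[p,p',p''\in P_W,\qquad\rho_W(p,p')\le\alpha,\qquad\rho_W(p,p'')\le\beta.\]
Its \emph{length} is the Euclidean distance $|p-p''|$.

\begin{lemma}\label{lem:few}
For all $\alpha,\beta>0$, the $(\alpha,\beta)$-triangles have $O(h^5\alpha^4\beta^4)$ distinct lengths.
\end{lemma}
\begin{proof}
Suppose that there are $M\ge1$ lengths.
For each of them, choose one triangle $(p,p',p'')$ together with its window $W$.
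By Lemmas \ref{lem:good}$(b)$ and \ref{lem:transfer}, at least $N/6-N/100-2N/50\ge N/10$ quintuples $T$ of $(p,W)$ are rich and satisfy
\[\spn_{p'}(T)\le128\alpha,\qquad\spn_{p''}(T)\le128\beta.\]
By Lemma \ref{lem:good}$(c)$ and the Cauchy-Schwarz inequality, they form $\Omega(N^2/h^5)$ ordered pairs $(T,\tilde T)$ of the same type, where we allow $T=\tilde T$.

List the lines of such a pair by increasing angle, as $T=(\ell_1,\dots,\ell_5)$ and $\tilde T=(\tilde\ell_1,\dots,\tilde\ell_5)$, and record the two sequences
\[X=\big(\ell_1(p'),\dots,\ell_5(p')\big),\qquad Y=\big(\tilde\ell_1(p''),\dots,\tilde\ell_5(p'')\big).\]
The entries of $X$ lie among at most $128\alpha$ consecutive elements of $\Delta$, so there are at most $t(256\alpha)^4$ possibilities for $X$.
Likewise, there are at most $t(256\beta)^4$ possibilities for $Y$.

We claim that $(X,Y)$ determines both the chosen triangle and the pair $(T,\tilde T)$.
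Let $d$ and $\tilde d$ be the common values at $p$ of the lines in $T$ and in $\tilde T$, and put $u_i=u(\theta_{\ell_i})=u(\theta_{\tilde\ell_i})$.
Then
\[(X_i,Y_i)=\big(d+\langle p'-p,u_i\rangle,\ \tilde d+\langle p''-p,u_i\rangle\big).\]
By Lemma \ref{lem:ellipse}, these five points determine $d$, $\tilde d$, and $|p-p''|$.
The length identifies the chosen triangle.
The displayed equations then determine the $u_i$, and these, together with $p$, $d$, and $\tilde d$, determine the lines.
This proves the claim.

It follows that $MN^2/h^5=O(t^2\alpha^4\beta^4)$. Since $N\ge t$, the lemma follows.
\end{proof}

\subsection{A lower bound on the number of side lengths}\label{subsec:many}

To apply Theorem \ref{thm:GK}$(a)$, we need different windows to supply different pairs $(p,p'')$.
For this reason we look for pairs of the following kind.
Two distinct points are \emph{$W$-aligned} if the line through them has direction in $I_W$.
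Any two points are $W$-aligned for at most two windows.
The next lemma says that a well-separated set with few aligned pairs is small.

\begin{lemma}\label{lem:aligned}
Let $W$ be a window, let $a>0$, and let $S\subset P$ be a nonempty set with $\rho_W(p,q)\ge a$ for all distinct $p,q\in S$.
Suppose that, for each $p\in S$ and each $\kappa\in\{1,2,4,\dots\}$, fewer than $3\kappa$ points $q\in S$ are $W$-aligned with $p$ and satisfy $\rho_W(p,q)\le\kappa a$.
Then
\[|S|\le1+\frac{14\rho_W(S)}a\log|S|.\]
\end{lemma}
\begin{proof}
The hypotheses pass to subsets, and we use induction on $y=|S|$.
The case $y=1$ is trivial, so let $y\ge2$ and put $\rho=\rho_W(S)\ge a$.
Taking $\kappa$ with $\rho/a\le\kappa<2\rho/a$, we see that each point of $S$ is aligned with at most $b=\lfloor6\rho/a\rfloor$ others.
If $y\le2b+1$ we are done, so assume that $y_1=\lfloor y/2\rfloor-b$ is positive.

For $\varphi\in I_W$, put $\pi_\varphi(x)=\langle u(\varphi+\pi/2),x\rangle$.
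If distinct points $p,q$ are not aligned, then $\pi_\varphi(p)-\pi_\varphi(q)$ does not vanish on $I_W$, so its sign does not depend on $\varphi$.
Sort $S$ by one of the functions $\pi_\varphi$.
Let $S_1$ consist of the first $y_1$ points, and $S_2$ of the last $y_1$ points.

We claim that $\pi_\varphi(p)<\pi_\varphi(q)$ for all $p\in S_1$, $q\in S_2$, and $\varphi\in I_W$.
This is clear if $p$ and $q$ are not aligned.
Otherwise, each of them is aligned with at most $b-1$ of the points between them in the sorted order.
There are at least $2b$ such points, so one of them, say $x$, is aligned with neither.
Then $\pi_\varphi(p)<\pi_\varphi(x)<\pi_\varphi(q)$ for all $\varphi\in I_W$, and the claim again follows.

Each half-plane of $W$ is bounded by a level line of some $\pi_\varphi$, so it cannot split both $S_1$ and $S_2$.
Hence $\rho_W(S_1)+\rho_W(S_2)\le\rho$, and the induction hypothesis gives
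\[y-1\le2(y_1-1)+2b+2\le\frac{14\rho}a(\log y-1)+\frac{14\rho}a=\frac{14\rho}a\log y.\qedhere\]
\end{proof}

From now on we write $\lambda=\log r$.

\begin{lemma}\label{lem:many}
There is a constant $c_1\ge2000$ with the following property.
If $h\le r$ and $s\ge c_1\lambda^2$, then there are $\alpha,\beta>0$ with $\alpha\beta=O(h\lambda^6)$ such that the $(\alpha,\beta)$-triangles have
\[\Omega\left(\frac{\alpha\beta r}{h\lambda^9}\right)\]
distinct lengths.
\end{lemma}
\begin{proof}
\emph{Choosing $p'$.}
Since $m\ge s\ge2000$, the windows with $|P_W|\le1$ contribute at most $r\le mr/8$ to $\sum_W|P_W|$, and we ignore them.
For every other window and every $p\in P_W$, choose a point $\nu_W(p)\in P_W\setminus\{p\}$ that minimizes $\rho_W(p,\cdot)$.
Applying \eqref{eq:parts} to $P_W$ with $k=2$ gives
\[\sum_{p\in P_W}\rho_W\big(p,\nu_W(p)\big)\le3\sum_Q\rho_W(Q)=O\left(m\sqrt{hr}\right).\]
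So $\rho_W(p,\nu_W(p))=O(\sqrt{hr})=O(r)$ for at least $mr/4$ pairs $(p,W)$.
By Lemma \ref{lem:transfer} these values are at least $1/16$, so they fall into $O(\lambda)$ dyadic ranges.
Hence there is a number $a$ with $1/16\le a=O(\sqrt{hr})$ for which the sets
\[S_W=\left\{p\in P_W\mid a\le\rho_W\big(p,\nu_W(p)\big)<2a\right\}\]
satisfy $\sum_W|S_W|=\Omega(mr/\lambda)$.
Note that $\rho_W(p,q)\ge a$ for distinct $p,q\in S_W$.

\smallskip
\emph{Choosing $p''$.}
Let $A$ be a large constant, and put
\[k=\left\lceil A\lambda^4hr/a^2\right\rceil.\]
Until $A$ is fixed, the implied constants do not depend on it.
We have $k=\Omega(A\lambda^4)$ and $k=O(A\lambda^4hr)$, where $hr=m/s^2$ and $hr\le r^2$.
So, if $c_1$ and $r$ are large in terms of $A$, then $2\le k\le m$ and $2k\le r^3$.
Partition $P$ by Theorem \ref{thm:Mat} with parameter $k$.
We use this one partition for all windows.

Let $p\in S_W$, let $Q$ be the part containing $p$, and let $\kappa\in\{1,2,4,\dots\}$.
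Call $(p,W)$ \emph{$\kappa$-crowded} if at least $3\kappa$ points $q\in S_W\cap Q$ are $W$-aligned with $p$ and satisfy $\rho_W(p,q)\le\kappa a$.
Lemma \ref{lem:aligned} applies to the points of $S_W\cap Q$ that are not $\kappa$-crowded for any $\kappa$, so there are at most $1+42\lambda\rho_W(Q)/a$ of them.
By \eqref{eq:parts}, the sum of this bound over all $Q$ and $W$ is
\[O\left(\frac{mr}k+\frac{\lambda mr}a\sqrt{\frac{hr}k}\right)=O\left(\frac{mr}{\sqrt A\,\lambda}\right).\]
Fix $A$ so large that this is at most half of $\sum_W|S_W|$.
A pair can be $\kappa$-crowded only if $\kappa\le k$, which leaves $O(\lambda)$ values of $\kappa$.
So there is one $\kappa$ for which $\Omega(mr/\lambda^2)$ pairs are $\kappa$-crowded.
We set $\alpha=2a$ and $\beta=\kappa a$.

Take a $\kappa$-crowded pair $(p,W)$, and put $p'=\nu_W(p)$.
Since $\rho_W$ is additive along lines, the line $pp'$ contains, on each side of $p$, at most $\kappa$ points $q\in S_W$ with $\rho_W(p,q)\le\kappa a$.
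Therefore there are at least $\kappa$ points $p''$, in the same part as $p$ and $W$-aligned with $p$, such that $(p,p',p'')$ is an $(\alpha,\beta)$-triangle.

\smallskip
\emph{Counting lengths.}
Each ordered pair $(p,p'')$ arises in this way from at most two windows, so we obtain $\Omega(\kappa mr/\lambda^2)$ distinct pairs.
There are at most $m/k$ parts, so some part contains
\[E=\Omega\left(\kappa kr/\lambda^2\right)\]
of these pairs.
Since $E\le4k^2$ and $k=O(\lambda^4hr/a^2)$, we get $\alpha\beta=2\kappa a^2=O(h\lambda^6)$.
Apply Theorem \ref{thm:GK}$(a)$ to this part.
By the Cauchy-Schwarz inequality, the number of distinct distances among the $E$ pairs is
\[\Omega\left(\frac{E^2}{k^3\lambda}\right)=\Omega\left(\frac{\kappa^2r^2}{k\lambda^5}\right)=\Omega\left(\frac{\kappa^2a^2r}{h\lambda^9}\right).\]
This proves the lemma, because $\kappa^2a^2\ge\alpha\beta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

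\begin{againA}
For all $m\ge2$ and $n\ge m^{1/2}$,
\[D(m,n)=\Omega\left(\frac{\min\left\{m^{9/46}n^{14/23},\ m^{1/2}n^{1/2}\right\}}{\log(2n^2/m)}\right).\]
\end{againA}
\begin{proof}
We keep the notation of Subsection \ref{subsec:initial}, but drop the assumptions on $r$ and $s$.
If $r$ is at most the large constant required above, then $t=\Omega(n)$.
This suffices, since $n\ge m^{1/2}$ implies $n\ge m^{9/46}n^{14/23}$.

Assume now that $r$ is large.
Then $n>t$, so $L$ contains two non-parallel lines.
Their values at a point determine that point, so $m\le t^2$.
Hence $r\le n/m^{1/2}$ and $\lambda\le\log(2n^2/m)$.
If $s<c_1\lambda^2$, then \eqref{eq:sizes} gives $t=\Omega(m^{1/2}n^{1/2}/\lambda)$, which again suffices.

In the remaining case we claim that $r=O(h^9\lambda^{27})$.
This is trivial if $h>r$.
Otherwise, take $\alpha$ and $\beta$ from Lemma \ref{lem:many}.
Comparing that lemma with Lemma \ref{lem:few} gives
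\[\frac{\alpha\beta r}{h\lambda^9}=O\left(h^5\alpha^4\beta^4\right),\qquad\text{so}\qquad r=O\left(h^6\lambda^9(\alpha\beta)^3\right)=O\left(h^9\lambda^{27}\right),\]
as claimed.
Substituting \eqref{eq:sizes}, we obtain
\[\frac nt=O\left(\frac{t^{45}\lambda^{27}}{m^9n^{27}}\right),\qquad\text{that is,}\qquad t=\Omega\left(m^{9/46}n^{14/23}\lambda^{-27/46}\right).\qedhere\]
\end{proof}

\section{Distances between points and spanned lines}\label{sec:spanned}

The division into two cases below, and the family of lines in the second case, are taken from \cite{SSVZ}.
We use Theorem \ref{thm:main} in the first case, and the proximity method of \cite{SZ} in the second.

\begin{againB}
We have $H(m)=\Omega\left(m^{65/46}/\log m\right)$.
\end{againB}
\begin{proof}
We may assume that $m$ is large.
If the points span $\Omega(m^2)$ lines, then the bound follows from Theorem \ref{thm:main}.
Otherwise, by Theorem \ref{thm:Beck}, some line contains $k=\Omega(m)$ of the points.
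After a similarity, these points are $(x,0)$ for $x$ in a set $X$ of size $k$, and $(0,1)$ is another of the points.
The distance from $(x,0)$ to the line through $(0,1)$ and $(y,0)$ is $|g(x,y)|$, where
\[g(x,y)=\frac{x-y}{\sqrt{1+y^2}}.\]
Put $t=|g(X\times X)|$, so that $t\ge k$.
It suffices to show that $t=\Omega(k^{3/2})$.

Let $b=\lceil16t/k\rceil$.
If $b>k$ we are done.
Otherwise, cut $X$ into at most $2k/b$ blocks of at most $b$ consecutive elements.
Put $(x,y)$ and $(x',y')$ in the same class if $x,x'$ share a block, $y,y'$ share a block, and $g(x,y)=g(x',y')$.
A level curve $x=y+d\sqrt{1+y^2}$ consists of at most two monotone arcs, so it meets at most $8k/b$ products of two blocks.
Hence $X\times X$ has at most $8kt/b\le k^2/2$ classes.
Distinct members of a class have distinct second coordinates, so there are at least $k^2/2$ ordered pairs $(x,y),(x',y')$ in a common class with $y\neq y'$.

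Each such pair gives an incidence between the point $(x,x')$ and the line $x'=\mu x+\sigma$, where
\[\mu=\sqrt{(1+y'^2)/(1+y^2)},\qquad\sigma=y'-\mu y.\]
These equations imply $2\mu\sigma y=\mu^2-\sigma^2-1$.
Here $\sigma\neq0$, since otherwise $\mu=1$ and $y=y'$.
So the line determines $y$ and $y'$, and the incidences are distinct.
They involve at most $kb=O(t)$ points and at most $kb$ lines.
Theorem \ref{thm:ST} now gives $k^2=O(t^{4/3})$, as required.
\end{proof}

\section{Configurations with few distances}\label{sec:upper}

The first construction is a version of Elekes's grid example for point-line incidences.
For the second we need the arithmetic input to the disproof of the unit distance conjecture \cite{OAIunit}.
The following form of it is established in the proof of Theorem 1.1 in Alon et al.\ \cite[Section 2]{Alon}, with a much larger number in place of $12$.
We write $\mathcal O_F$ for the ring of integers of a number field $F$.

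\begin{theorem}[OpenAI; Alon et al.]\label{thm:fields}
There are positive integers $q$ and $R$, and totally real number fields $F\subset\R$ of arbitrarily large degree $f$, such that the discriminant of $F$ is at most $R^f$, and $q^{-1}\mathcal O_{F(i)}$ contains at least $12^f$ numbers of absolute value $1$.
\end{theorem}

\begin{againC}
$(a)$ For $n\ge m$ we have $D(m,n)\le4m^{1/2}n^{1/2}$.\\
$(b)$ There is a constant $\delta>0$ such that $D(n,n)\le2n^{1-\delta}$ for infinitely many $n$.
\end{againC}
\begin{proof}
For part $(a)$, put $g=\lceil\sqrt{n/m}\rceil$.
Take the points $(1,0),\dots,(m,0)$ and the $mg^2\ge n$ lines
\[jx+\sqrt{g^2-j^2}\,y+c=0,\qquad j\in\{1,\dots,g\},\quad c\in\{1,\dots,mg\}.\]
The distances have the form $(jx+c)/g$, so there are at most $2mg\le4m^{1/2}n^{1/2}$ of them.

For part $(b)$, take a field $F$ from Theorem \ref{thm:fields}.
Its $f$ real embeddings identify $\mathcal O_F$ with a lattice in $\R^f$ of covolume at most $R^{f/2}$, whose nonzero elements have maximum norm at least $1$.
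Let $\mathcal B(Y)$ be the set of elements of $\mathcal O_F$ with maximum norm at most $Y$.
An axis-parallel cube of side $Y$ contains at most $|\mathcal B(Y)|$ lattice points, as we see by subtracting one of them from the others.
By averaging over such cubes, by packing unit cubes, and by covering a cube of side $6Y$, respectively, we get
\[Y^fR^{-f/2}\le|\mathcal B(Y)|,\qquad|\mathcal B(Y)|\le(2Y+1)^f,\qquad|\mathcal B(3Y)|\le6^f|\mathcal B(Y)|.\]

Choose exactly $12^f$ of the numbers provided by Theorem \ref{thm:fields}.
Each can be written as $(v_1+iv_2)/(2q)$, with $v_1,v_2\in\mathcal O_F$ and $v_1^2+v_2^2=4q^2$.
Since $F$ is totally real, we have $v_1,v_2\in\mathcal B(2q)$.
Fix $Y$, independently of $F$, so large that $Y^2/R\ge48qY+12$.
Let $P=\mathcal B(Y)\times\mathcal B(Y)\subset\R^2$, and let $L$ consist of the lines
\[v_1x+v_2y+c=0,\]
where $(v_1,v_2)$ is one of the chosen pairs and $c\in\mathcal B(2qY)$.
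Each line arises at most twice, so $n=|L|$ satisfies
\[\tfrac12\cdot12^f|\mathcal B(2qY)|\le n\le(48qY+12)^f\le|P|.\]
Every distance between $P$ and $L$ equals $|z|/(2q)$ for some $z\in\mathcal B(6qY)$.
So the number of distances is at most
\[6^f|\mathcal B(2qY)|\le2^{1-f}n\le2n^{1-\delta},\qquad\text{where }\delta=\frac1{\log(48qY+12)}.\]
It remains to keep any $n$ points of $P$, and to note that $n$ tends to infinity with $f$.
\end{proof}

\end{document}
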